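\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktocpage=true,colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pcl}{\mathcal{P}^{cl}_H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\ots}{\otimes\dots\otimes}

\title[The Generalized Classical Operad]{The Generalized Classical Operad\\ via Extension of Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakalov and Wang attached to a module $V$ over a cocommutative Hopf algebra $H$ the generalized classical operad $\Pcl(V)$, which governs Poisson pseudoalgebra structures on $V$. We give a short, self-contained proof of their main theorem, that $\Pcl(V)$ is an operad. Each operation extends uniquely by linearity to a tensor product of induced modules. After this extension, the operadic composition is an ordinary composition of linear maps, and the axioms follow from uniqueness.
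\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lie pseudoalgebras were introduced by Bakalov, D'Andrea and Kac \cite{BDK01} as a version of Lie conformal algebras \cite{K98} in which the polynomial algebra $\mathbb F[\partial]$ is replaced by any cocommutative Hopf algebra $H$. The bracket of such an algebra $V$ takes values in the induced module $(H\otimes H)\otimes_H V$. A \emph{Poisson pseudoalgebra}, as defined by Bakalov and Wang \cite{BW23}, has in addition an $H$-linear commutative associative product, tied to the bracket by a Leibniz rule. For $H=\mathbb F[\partial]$ one recovers Poisson vertex algebras.

Following Beilinson and Drinfeld \cite{BD04}, one describes such structures as morphisms from the Lie operad to an operad built from $V$. For Poisson vertex algebras this is the \emph{classical operad} of Bakalov, De Sole, Heluani and Kac \cite[Sect.\ 10]{BDHK19}; see \cite{NY23} for a supersymmetric version. For Poisson pseudoalgebras it is the \emph{generalized classical operad} $\Pcl$ of \cite{BW23}. An $n$-ary operation $Y$ in $\Pcl$ consists of $H_\Gamma$-linear maps
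\[
Y^\Gamma\colon V^{\otimes n}\to V_\Gamma:=H_\Gamma\otimes_H V,
\]
subject to two cycle conditions. Here $\Gamma$ runs over the graphs with $n$ vertices, and $H_\Gamma$ is a tensor product of copies of $H$, one for each connected component of $\Gamma$.

The main theorem of Bakalov and Wang \cite[Theorem 3.14]{BW23} says that $\Pcl$ is an operad. Their proof, the only one we know for general $H$, starts from an explicit formula for the products $Y\circ_k X$ and expands both sides of each axiom in Sweedler's notation. It treats nested and parallel insertions separately, divides the latter according to whether two subgraphs are joined by a path, normalizes selected coefficients to $1$, and tracks the permutations of connected components.

In this paper, we derive the theorem from one universal property. Divide the vertices of $\Gamma$ into blocks, spanning subgraphs $\Gamma_1,\dots,\Gamma_n$, and let $\bG$ be obtained by clasping each block into a vertex. If $\bG$ is acyclic, then $Y^{\bG}$ has a \emph{unique} $H_\Gamma$-linear extension
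\[
\widehat Y^\Gamma\colon V_{\Gamma_1}\ots V_{\Gamma_n}\to V_\Gamma .
\]
The composition in $\Pcl$ turns out to be
\[
Y(X_1\ots X_n)^\Gamma=\widehat Y^\Gamma\circ\bigl(X_1^{\Gamma_1}\ots X_n^{\Gamma_n}\bigr).
\]
This map is visibly well defined and $H_\Gamma$-linear, and the operad axioms follow by comparing two extensions of the same map. The only computation with the antipode takes two lines, in Lemma \ref{lhopf}. We obtain the theorem as stated in \cite{BW23}: for every $H$, for superspaces $V$, in all arities including $0$, and with the same compositions. No result of \cite{BW23} or \cite{BDHK19} is used.

Several ingredients are known. For graphs without edges, $\widehat Y^\Gamma$ is the map by which polylinear operations are composed in \cite{BD04} and \cite[Sect.\ 3]{BDK01}; it is called the \emph{expanded pseudoproduct} in \cite{Ko06} (see also \cite{YW26}). Lemma \ref{lhopf} is a form of the standard tensor identity, or projection formula, for induced modules. The idea that classical operations rest on a compatibility between pseudotensor operations and the ordinary tensor product belongs to Beilinson and Drinfeld, who axiomatize it in their compound tensor categories \cite[Sect.\ 1.4]{BD04} (see also \cite{Y16}). They use the Lie operad in place of graphs, and we will not need their formalism. The clasping of graphs and its effect on cycles come from \cite{BDHK19}, and the two cases in Lemma \ref{lcycle} are those of \cite{BW23}. Our contribution is the unique extension property for graphs, Proposition \ref{pext}, and the proof based on it.

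Sect.\ \ref{sec2} fixes the conventions on operads and graphs. In Sect.\ \ref{sec3}, we recall the definition of $\Pcl$, establish the extension property, and prove the theorem.

\section{Preliminaries on Operads and Graphs}\label{sec2}

We work over a field $\mathbb F$ and denote parity by $p$. Tensor products of linear maps and permutations of tensor factors obey the Koszul sign rule. A permutation $\sigma$ moves the $j$-th factor to position $\sigma(j)$.

\subsection{The operad axioms}

An \emph{operad} is a sequence of vector superspaces $\mathcal P(n)$, $n\ge0$, with right actions $Y\mapsto Y^\sigma$ of the groups $S_n$, an even element $1\in\mathcal P(1)$, and even linear maps
\begin{align*}
\mathcal P(n)\otimes\mathcal P(m_1)\ots\mathcal P(m_n)&\to\mathcal P(m_1+\dots+m_n),\\
Y\otimes X_1\ots X_n&\mapsto Y(X_1\ots X_n),
\end{align*}
with the properties below (cf.\ \cite{LV12,BDHK19}). For $n=0$ this map is the identity.
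\begin{itemize}
\item \textbf{Unity:} $1(Y)=Y=Y(1\ots1)$.

\item \textbf{Associativity:} for $Z\in\mathcal P(l)$, $Y_k\in\mathcal P(n_k)$ and $n=n_1+\dots+n_l$,
\begin{equation}\label{assoc}
\begin{split}
\bigl(Z(Y_1&\ots Y_l)\bigr)(X_1\ots X_n)\\
&=Z\bigl((Y_1\ots Y_l)(X_1\ots X_n)\bigr).
\end{split}
\end{equation}
On the right, each $Y_k$ is composed with the next $n_k$ of the $X_j$, and the Koszul sign is inserted.

\item \textbf{Equivariance:} for $\sigma\in S_n$ and $\tau_j\in S_{m_j}$,
\begin{equation}\label{equiv}
Y^\sigma(X_1^{\tau_1}\ots X_n^{\tau_n})=\bigl(Y(\sigma(X_1\ots X_n))\bigr)^\pi .
\end{equation}
Here $\pi=\sigma(\tau_1,\dots,\tau_n)$ acts on consecutive blocks of sizes $m_1,\dots,m_n$: it permutes the $j$-th block by $\tau_j$ and makes it the $\sigma(j)$-th block.
\end{itemize}

One writes $Y\circ_kX:=Y(1\ots X\ots1)$, with $X$ in position $k$. By unity and associativity, in every operad
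\begin{equation}\label{iter}
Y(X_1\ots X_n)=(\cdots((Y\circ_1X_1)\circ_{m_1+1}X_2)\cdots)\circ_{m_1+\dots+m_{n-1}+1}X_n .
\end{equation}

\subsection{Graphs divided into blocks}

Let $G(n)$ be the set of finite oriented graphs on the vertices $1,\dots,n$, with multiple edges allowed but no loops. Thus $G(0)=\{\emptyset\}$ and $G(1)=\{\bullet\}$. A \emph{trail} is a walk that repeats no edge; it may go against the arrows. A \emph{cycle} is the edge set of a nonempty closed trail, and it is \emph{oriented} if the trail follows the arrows. For $\sigma\in S_n$, the graph $\sigma\Gamma$ is $\Gamma$ with each vertex $i$ renamed $\sigma(i)$.

Divide the vertices of $\Gamma\in G(m_1+\dots+m_n)$ into consecutive \emph{blocks} of sizes $m_1,\dots,m_n\ge0$, and call an edge \emph{external} if it joins different blocks. Let $\Gamma_j\in G(m_j)$ be the subgraph induced on the $j$-th block. \emph{Clasping} the blocks gives the graph $\bG\in G(n)$, whose vertices are the blocks and whose edges are the external edges of $\Gamma$. An empty block becomes an isolated vertex. In \cite{BDHK19,BW23}, the graphs $\Gamma_j$ and $\bG$ are denoted $\Delta_j^{m_1\dots m_n}(\Gamma)$ and $\Delta_0^{m_1\dots m_n}(\Gamma)$.

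\begin{lemma}\label{lgraph}
{\rm(a)} If a cycle $C$ of\/ $\Gamma$ lies in none of the $\Gamma_j$, then its external edges form a cycle $\overline C$ of\/ $\bG$, which is oriented if $C$ is.

{\rm(b)} If\/ $\bG$ is acyclic, then for each $j$, distinct connected components of\/ $\Gamma_j$ lie in distinct connected components of\/ $\Gamma$.
\end{lemma}

\begin{proof}
Take a trail in $\Gamma$ that begins and ends in the same block. Its external edges, if there are any, form a closed trail in $\bG$. This gives (a). If $\bG$ is acyclic, there can be none, so the trail stays in the block. This gives (b).
\end{proof}

By a \emph{map of graphs} we mean a map of vertex sets that sends each connected component into a connected component. We will use the inclusions $\Gamma_j\to\Gamma$, the claspings $\Gamma\to\bG$, and the relabelings $\sigma\colon\Gamma\to\sigma\Gamma$. Taking all vertices as one block gives the clasping $\Gamma\to\bullet$.

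\section{The Generalized Classical Operad}\label{sec3}

From now on, $H$ is a purely even cocommutative Hopf algebra, and $V$ is a vector superspace on which $H$ acts from the left by even operators. Module homomorphisms are not required to be even.

\subsection{Hopf algebras and modules attached to graphs}

In any Hopf algebra, with coproduct $\Delta$, counit $\epsilon$ and antipode $S$, we write $\Delta(a)=a_{(1)}\otimes a_{(2)}$ and $a_{(-i)}=S(a_{(i)})$. Tensor products of modules carry the action given by $\Delta$.

A map of finite sets $f\colon I\to J$ gives a map $f^*\colon H^{\otimes J}\to H^{\otimes I}$, which spreads the $j$-th factor over $f^{-1}(j)$ by the iterated coproduct, and applies $\epsilon$ to it if $f^{-1}(j)=\emptyset$. As $H$ is cocommutative, no ordering of the fibers is needed, $f^*$ is a homomorphism of Hopf algebras, and $(gf)^*=f^*g^*$.

Let $\pi_0(\Gamma)$ be the set of connected components of $\Gamma$, and put
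\[
H_\Gamma:=H^{\otimes\pi_0(\Gamma)},\qquad V_\Gamma:=H_\Gamma\otimes_HV,
\]
where $H=H_\bullet\to H_\Gamma$ comes from $\Gamma\to\bullet$. In particular, $V_\bullet=V$ and $V_\emptyset=\mathbb F\otimes_HV$. A map of graphs $f\colon\Gamma\to\Gamma'$ induces, functorially,
\[
f^*\colon H_{\Gamma'}\to H_\Gamma,\qquad
f^*\colon V_{\Gamma'}\to V_\Gamma,\quad a\otimes_Hv\mapsto f^*(a)\otimes_Hv .
\]
Whenever such an $f$ is given, we regard $H_\Gamma$-modules as $H_{\Gamma'}$-modules through $f^*$. This convention respects tensor products, and it makes $f^*\colon V_{\Gamma'}\to V_\Gamma$ an $H_{\Gamma'}$-linear map. If $f$ is a clasping, we denote this last map by $\iota$. A composite of maps $\iota$ is again $\iota$, and $\iota\colon V\to V_\Gamma$ is $v\mapsto1\otimes_Hv$.

For example, the inclusions of the blocks make $V_{\Gamma_1}\ots V_{\Gamma_n}$ an $H_\Gamma$-module. When the blocks are single vertices, we get an action of $H_\Gamma$ on $V^{\otimes n}$ for $\Gamma\in G(n)$. In it, the copy of $H$ belonging to a component acts by the iterated coproduct on the factors at the vertices of that component.

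Suppose that $\bG$ is acyclic, and let $\Gamma'$ be obtained from $\Gamma$ by clasping the $k$-th block only. By Lemma \ref{lgraph}(b), the components of $\Gamma$ that meet this block correspond bijectively to those of $\Gamma_k$. In $\Gamma'$ they are replaced by the component of the new vertex. Hence
\begin{equation}\label{split}
H_\Gamma=H_{\Gamma_k}\otimes R,\qquad H_{\Gamma'}=H\otimes R,
\end{equation}
where $R$ collects the factors of the components that miss the block. The map $H_{\Gamma'}\to H_\Gamma$ is the tensor product of $H\to H_{\Gamma_k}$ with $\id_R$, and $R$ acts on $V_{\Gamma_k}$ by its counit. All of this holds for an empty block too, with $H_{\Gamma_k}=\mathbb F$.

\subsection{Definition of \texorpdfstring{$\Pcl$}{the operad}}

We recall the definition from \cite[Sect.\ 3.2]{BW23} in the above notation. An element $Y\in\Pcl(n)$ is a family of linear maps $Y^\Gamma\colon V^{\otimes n}\to V_\Gamma$, $\Gamma\in G(n)$, with three properties.
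\begin{itemize}
\item \textbf{Componentwise $H$-linearity:} each $Y^\Gamma$ is $H_\Gamma$-linear.
\item \textbf{First cycle condition:} $Y^\Gamma=0$ unless $\Gamma$ is acyclic.
\item \textbf{Second cycle condition:} $\sum_{e\in C}Y^{\Gamma\setminus e}=0$ whenever $C$ is an oriented cycle of $\Gamma$.
\end{itemize}
The sum makes sense because deleting an edge of a cycle does not change the connected components. It does not matter whether cycles may repeat vertices: one that does splits into two edge-disjoint cycles, and then every term of the sum is zero by the first condition.

The unit is given by $1^\bullet=\id_V$, and $\sigma\in S_n$ acts by relabeling:
\begin{equation}\label{action}
(Y^\sigma)^\Gamma:=\sigma^*\circ Y^{\sigma\Gamma}\circ\sigma .
\end{equation}
Relabeling preserves the three properties, and $(Y^\sigma)^\tau=Y^{\sigma\tau}$ since $\tau^*\sigma^*=(\sigma\tau)^*$.

Let $Y\in\Pcl(n)$, $X\in\Pcl(m)$ and $1\le k\le n$. Divide $\Gamma\in G(m+n-1)$ into $n$ blocks, the $k$-th of size $m$ and the others of size $1$. If $\bG$ has a cycle, one sets $(Y\circ_kX)^\Gamma=0$. Otherwise, $H_{\Gamma_k}$ is a tensor factor of $H_\Gamma$ by \eqref{split}. For $u\in V^{\otimes(k-1)}$, $v\in V^{\otimes m}$ and $w\in V^{\otimes(n-k)}$, one writes $X^{\Gamma_k}(v)=\sum_ia_i\otimes_Hx_i$ and sets
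\begin{equation}\label{circ}
\begin{split}
(Y&\circ_kX)^\Gamma(u\otimes v\otimes w)\\
&:=(-1)^{p(X)p(u)}\sum_i a_{i(1)}\,\iota Y^{\bG}\bigl(a_{i(-2)}u\otimes x_i\otimes a_{i(-3)}w\bigr).
\end{split}
\end{equation}
General compositions are then defined by \eqref{iter}.

\begin{remark}\label{rdict}
Here is the translation to the notation of \cite{BW23}. Let $a_i=f_{i1}\ots f_{is}$, and let $g$ be the coefficient in $Y^{\bG}$ that belongs to the component of the vertex $k$. Applying $\iota$ and multiplying by $a_{i(1)}$ replaces $g$ with $f_{i1(1)}g_{(1)}\ots f_{is(1)}g_{(s)}$, as in \cite{BW23}. For $m=0$ it replaces $g$ with $\epsilon(g)$, as in \cite[Remark 3.4]{BW23}.

Next, let $K$ be the $r$-th component of $\Gamma_k$. In \eqref{circ}, $f_{ir(-2)}$ acts at the vertices $j$ outside the block that are connected to $K$ in $\Gamma$. In \cite{BW23}, it acts at those \emph{externally connected} to $K$, meaning that some trail in $\bG$ leads from $j$ to the clasped vertex and arrives by an edge attached to $K$. These are the same vertices. Indeed, as $\bG$ is acyclic, such a trail meets the clasped vertex only at its end, so it lifts to $\Gamma$. Conversely, a path from $j$ to $K$ in $\Gamma$ first enters the block at a vertex of $K$, by Lemma \ref{lgraph}(b).

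Finally, \cite{BW23} orders the components, and uses permutations $\widetilde\sigma$ and $\rho_k^\Gamma$ to put each factor $H$ in the place of its component. (The explicit numbering of $\rho_k^\Gamma$ given there is to be read with the $s$ factors coming from $\Gamma_k$ listed first.) These permutations do not appear in \eqref{action} and \eqref{circ}, because our factors are indexed by the components themselves.
\end{remark}

\subsection{Extension of operations}

We first extend a map in one variable.

\begin{lemma}\label{lhopf}
Let $H\to A$ be a homomorphism of Hopf algebras, $R$ a Hopf algebra, and $U,N$ modules over $A\otimes R$. Let $R$ act on $V$ and on $A\otimes_HV$ by its counit. Then every $(H\otimes R)$-linear map $\phi\colon V\otimes U\to N$ extends uniquely, along $x\mapsto1\otimes_Hx$, to an $(A\otimes R)$-linear map $\Phi\colon(A\otimes_HV)\otimes U\to N$. The extension is given by
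\begin{equation}\label{extformula}
\Phi\bigl((a\otimes_Hx)\otimes u\bigr)=a_{(1)}\,\phi(x\otimes a_{(-2)}u).
\end{equation}
\end{lemma}

\begin{proof}
For any $A$-module $M$, a linear map $\Phi\colon M\otimes U\to N$ is $A$-linear if and only if
\begin{equation}\label{curry}
\Phi(ay\otimes u)=a_{(1)}\Phi(y\otimes a_{(-2)}u),\qquad a\in A,\; y\in M,\; u\in U.
\end{equation}
Indeed, the two implications are
\begin{align*}
a_{(1)}\Phi(y\otimes a_{(-2)}u)&=\Phi(a_{(1)}y\otimes a_{(2)}a_{(-3)}u)=\Phi(ay\otimes u),\\
\Phi(a_{(1)}y\otimes a_{(2)}u)&=a_{(1)}\Phi(y\otimes a_{(-2)}a_{(3)}u)=a\,\Phi(y\otimes u).
\end{align*}
Make $T=\Hom_R(U,N)$ an $A$-module by $(a\theta)(u)=a_{(1)}\theta(a_{(-2)}u)$. If $R$ acts on $M$ by its counit, then \eqref{curry} says that
\[
\Hom_{A\otimes R}(M\otimes U,N)=\Hom_A(M,T).
\]
The same holds with $H$ in place of $A$. So the claim is the usual property of extension of scalars, $\Hom_A(A\otimes_HV,T)=\Hom_H(V,T)$. Formula \eqref{extformula} is \eqref{curry} with $y=1\otimes_Hx$.
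\end{proof}

Now let $\Gamma$ be divided into $n$ blocks. For a linear map $\Phi$ defined on $V_{\Gamma_1}\ots V_{\Gamma_n}$, we call $\Phi\circ\iota^{\otimes n}$ its \emph{restriction} to $V^{\otimes n}$, although $\iota$ need not be injective for an empty block.

\begin{proposition}[\textbf{Unique extension}]\label{pext}
If\/ $\bG$ is acyclic, then for every $H_\Gamma$-module $N$, restriction is a bijection
\[
\Hom_{H_\Gamma}(V_{\Gamma_1}\ots V_{\Gamma_n},N)\to\Hom_{H_{\bG}}(V^{\otimes n},N).
\]
\end{proposition}

\begin{proof}
We extend in one variable at a time. Let $\Gamma^k$ be obtained from $\Gamma$ by clasping only the blocks $k+1,\dots,n$, so that we have claspings
\[
\Gamma=\Gamma^n\to\Gamma^{n-1}\to\dots\to\Gamma^0=\bG .
\]
The graph $\Gamma^k$ has blocks $\Gamma_1,\dots,\Gamma_k,\bullet,\dots,\bullet$, and clasping all of them gives $\bG$. Put $M_k=V_{\Gamma_1}\ots V_{\Gamma_k}\otimes V^{\otimes(n-k)}$. Our map is the composite of the restrictions
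\[
\Hom_{H_{\Gamma^k}}(M_k,N)\to\Hom_{H_{\Gamma^{k-1}}}(M_{k-1},N),\qquad k=n,\dots,1.
\]
By \eqref{split}, applied to $\Gamma^k$, we have $H_{\Gamma^k}=A\otimes R$ and $H_{\Gamma^{k-1}}=H\otimes R$ with $A=H_{\Gamma_k}$. Cocommutativity lets us move the $k$-th tensor factor to the front. Then $M_k=(A\otimes_HV)\otimes U$ and $M_{k-1}=V\otimes U$, where $U$ is the product of the other factors. Each restriction is therefore bijective by Lemma \ref{lhopf}.
\end{proof}

For $Y\in\Pcl(n)$, we define an $H_\Gamma$-linear map
\[
\widehat Y^\Gamma\colon V_{\Gamma_1}\ots V_{\Gamma_n}\to V_\Gamma
\]
as follows. If $\bG$ has a cycle, it is zero. If $\bG$ is acyclic, it is the unique $H_\Gamma$-linear map with
\begin{equation}\label{hat}
\widehat Y^\Gamma\circ\iota^{\otimes n}=\iota\circ Y^{\bG}.
\end{equation}
By the first cycle condition, \eqref{hat} holds in both cases. Since restriction is linear and even, so is $Y\mapsto\widehat Y^\Gamma$.

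\begin{example}
Let $\Gamma\in G(3)$ have the single edge $2\to3$ and the blocks $\{1,2\}$, $\{3\}$. Then $\bG$ is the graph $1\to2$, and $Y^{\bG}$ is an $H$-linear product $x\otimes c\mapsto xc$ on $V$. By \eqref{extformula}, its extension is
\[
\bigl((f\otimes g)\otimes_Hx\bigr)\otimes c\;\mapsto\;(f\otimes g_{(1)})\otimes_Hx\,(g_{(-2)}c).
\]
This is the product $[a*b]c$ in the Leibniz rule of a Poisson pseudoalgebra \cite[Sect.\ 4.2]{BW23}.
\end{example}

\subsection{Proof of the operad axioms}

We can now prove the theorem of Bakalov and Wang.

\begin{theorem}[{\cite[Theorem 3.14]{BW23}}]\label{main}
For every cocommutative Hopf algebra $H$ and every vector superspace $V$ with a left $H$-module structure, formula \eqref{circ} gives a well-defined element of\/ $\Pcl(m+n-1)$. The actions \eqref{action} and the compositions \eqref{iter}, \eqref{circ} make the superspaces $\Pcl(n)$, $n\ge0$, an operad.
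\end{theorem}

We set \eqref{circ} aside until the end of the proof, and define all compositions at once. For $Y\in\Pcl(n)$, $X_j\in\Pcl(m_j)$, and $\Gamma$ divided into blocks of sizes $m_1,\dots,m_n$, let
\begin{equation}\label{comp}
Y(X_1\ots X_n)^\Gamma:=\widehat Y^\Gamma\circ\bigl(X_1^{\Gamma_1}\ots X_n^{\Gamma_n}\bigr).
\end{equation}
The next three lemmas show that \eqref{comp} is an operad structure.

\begin{lemma}\label{lcycle}
The family $W=Y(X_1\ots X_n)$ lies in $\Pcl(m_1+\dots+m_n)$.
\end{lemma}

\begin{proof}
The map $W^\Gamma$ is a composite of $H_\Gamma$-linear maps. If $\Gamma$ has a cycle, then so does $\bG$ or some $\Gamma_j$, by Lemma \ref{lgraph}(a), and $W^\Gamma=0$.

Let $C$ be an oriented cycle of $\Gamma$. Deleting an edge of a cycle changes no connected components, so it changes none of the associated algebras, modules or maps $\iota$. Hence, if $C$ lies in $\Gamma_j$, then $\widehat Y^{\Gamma\setminus e}=\widehat Y^\Gamma$ for all $e\in C$, and $\sum_{e\in C}W^{\Gamma\setminus e}=0$ by the second cycle condition for $X_j$.

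Otherwise, $\overline C$ is an oriented cycle of $\bG$. For $e\in C\setminus\overline C$, deleting $e$ leaves $\bG$ unchanged, so $W^{\Gamma\setminus e}=0$. For $e\in\overline C$, deleting $e$ leaves every $\Gamma_j$ unchanged. It thus suffices to show that the $H_\Gamma$-linear map $\Phi=\sum_{e\in\overline C}\widehat Y^{\Gamma\setminus e}$ is zero. By \eqref{hat}, its restriction is
\[
\iota\circ\sum_{e\in\overline C}Y^{\bG\setminus e}=0 .
\]
If $\bG\setminus e$ is acyclic for some $e\in\overline C$, then $\Phi=0$ by Proposition \ref{pext} for $\Gamma\setminus e$. If not, every summand of $\Phi$ is zero by definition.
\end{proof}

\begin{lemma}\label{lassoc}
The compositions \eqref{comp} satisfy the associativity axiom \eqref{assoc}.
\end{lemma}

\begin{proof}
Put $W=Z(Y_1\ots Y_l)$. A graph $\Gamma$ on which \eqref{assoc} is evaluated has $n$ small blocks $\Gamma_j$, one for each $X_j$. They are grouped into $l$ large blocks $\Lambda_k$, one for each $Y_k$. Clasping the small blocks turns $\Gamma$ into $\bG$, and $\Lambda_k$ into a block $\bL_k$ of $\bG$. Clasping the $\Lambda_k$ in $\Gamma$, or the $\bL_k$ in $\bG$, gives the same graph $\Theta\in G(l)$. We form $\widehat Z^\Gamma$ and $\widehat Z^{\bG}$ using the blocks $\Lambda_k$ and $\bL_k$, and we form $\widehat W^\Gamma$ and $\widehat Y_k^{\Lambda_k}$ using the small blocks.

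First, as maps $V_{\bL_1}\ots V_{\bL_l}\to V_\Gamma$,
\begin{equation}\label{step1}
\widehat Z^\Gamma\circ\iota^{\otimes l}=\iota\circ\widehat Z^{\bG}.
\end{equation}
If $\Theta$ has a cycle, both sides are zero. If not, they agree by Proposition \ref{pext} for $\bG$, because both are $H_{\bG}$-linear and restrict to $\iota\circ Z^\Theta$ on $V^{\otimes l}$.

Second, as maps $V_{\Gamma_1}\ots V_{\Gamma_n}\to V_\Gamma$,
\begin{equation}\label{step2}
\widehat W^\Gamma=\widehat Z^\Gamma\circ\bigl(\widehat Y_1^{\Lambda_1}\ots\widehat Y_l^{\Lambda_l}\bigr).
\end{equation}
If $\bG$ has a cycle, then so does $\Theta$ or some $\bL_k$, and both sides are zero. If not, they agree by Proposition \ref{pext} for $\Gamma$. Indeed, the right side is $H_\Gamma$-linear, and by \eqref{hat} and \eqref{step1} its restriction to $V^{\otimes n}$ is
\[
\widehat Z^\Gamma\circ\iota^{\otimes l}\circ\bigotimes_kY_k^{\bL_k}
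=\iota\circ\widehat Z^{\bG}\circ\bigotimes_kY_k^{\bL_k}
=\iota\circ W^{\bG}.
\]

Composing \eqref{step2} with $X_1^{\Gamma_1}\ots X_n^{\Gamma_n}$ gives \eqref{assoc} on $\Gamma$. The sign in \eqref{assoc} is exactly the Koszul sign for composing two tensor products of maps.
\end{proof}

\begin{lemma}\label{lequiv}
The compositions \eqref{comp} satisfy the unity axiom and the equivariance axiom \eqref{equiv}.
\end{lemma}

\begin{proof}
If all blocks are single vertices, \eqref{hat} reads $\widehat Y^\Gamma=Y^\Gamma$. If there is only one block, $\widehat1^{\,\Gamma}$ is the identity of $V_\Gamma$ by uniqueness. This proves unity.

For equivariance, note that $\pi\Gamma$ has blocks $(\pi\Gamma)_{\sigma(j)}=\tau_j\Gamma_j$, and that clasping them gives $\sigma\bG$. As maps $V_{\tau_1\Gamma_1}\ots V_{\tau_n\Gamma_n}\to V_\Gamma$, we have
\begin{equation}\label{step3}
\widehat{(Y^\sigma)}{}^\Gamma\circ(\tau_1^*\ots\tau_n^*)=\pi^*\circ\widehat Y^{\pi\Gamma}\circ\sigma .
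\end{equation}
If $\bG$ has a cycle, both sides are zero. If not, identify $H_{\pi\Gamma}$ with $H_\Gamma$ by $\pi^*$, and $V_{\tau_j\Gamma_j}$ with $V_{\Gamma_j}$ by $\tau_j^*$. Both sides are then $H_\Gamma$-linear. Since $\pi^*\circ\iota=\iota\circ\sigma^*$ by functoriality, both restrict to $\iota\circ\sigma^*\circ Y^{\sigma\bG}\circ\sigma$ on $V^{\otimes n}$. So they agree by Proposition \ref{pext}.

Now compose \eqref{step3} with $\bigotimes_j(X_j^{\tau_j\Gamma_j}\circ\tau_j)$. The left side becomes the left side of \eqref{equiv} on $\Gamma$. The right side becomes the right side of \eqref{equiv}, because
\[
\sigma\circ\bigotimes_j\bigl(X_j^{\tau_j\Gamma_j}\circ\tau_j\bigr)
=\pm\Bigl(\bigotimes_iX_{\sigma^{-1}(i)}^{(\pi\Gamma)_i}\Bigr)\circ\pi ,
\]
where $\pm$ is the Koszul sign in $\sigma(X_1\ots X_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{lcycle}--\ref{lequiv}, the actions \eqref{action} and the compositions \eqref{comp} make $\Pcl$ an operad. Its $\circ_k$-product on a graph $\Gamma$ is
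\[
\widehat Y^\Gamma\circ\bigl(\id^{\otimes(k-1)}\otimes X^{\Gamma_k}\otimes\id^{\otimes(n-k)}\bigr).
\]
This vanishes if $\bG$ has a cycle. Otherwise, only the $k$-th variable has to be extended, and \eqref{extformula} gives
\[
\widehat Y^\Gamma\bigl(u\otimes(a\otimes_Hx)\otimes w\bigr)
=a_{(1)}\,\iota Y^{\bG}\bigl(a_{(-2)}u\otimes x\otimes a_{(-3)}w\bigr).
\]
Moving $X^{\Gamma_k}$ past $u$ produces the sign $(-1)^{p(X)p(u)}$, so the $\circ_k$-product is \eqref{circ}. In particular, \eqref{circ} is well defined and lies in $\Pcl(m+n-1)$. Since \eqref{iter} holds in every operad, the compositions \eqref{comp} are those in the theorem.
\end{proof}

\begin{thebibliography}{BDHK19}

\bibitem[BDK01]{BDK01}
B.~Bakalov, A.~D'Andrea, and V.~G.~Kac,
\emph{Theory of finite pseudoalgebras},
Adv. Math. \textbf{162} (2001), 1--140.

\bibitem[BDHK19]{BDHK19}
B.~Bakalov, A.~De Sole, R.~Heluani, and V.~G.~Kac,
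\emph{An operadic approach to vertex algebra and Poisson vertex algebra cohomology},
Japan. J. Math. \textbf{14} (2019), 249--342.

\bibitem[BW23]{BW23}
B.~Bakalov and J.~Wang,
\emph{Poisson pseudoalgebras},
arXiv:2307.16388 (2023).

\bibitem[BD04]{BD04}
A.~Beilinson and V.~Drinfeld,
\emph{Chiral algebras},
Amer. Math. Soc. Colloq. Publ., vol.~51, Amer. Math. Soc., Providence, RI, 2004.

\bibitem[K98]{K98}
V.~G.~Kac,
\emph{Vertex algebras for beginners}, 2nd ed.,
Univ. Lecture Ser., vol.~10, Amer. Math. Soc., Providence, RI, 1998.

\bibitem[Ko06]{Ko06}
P.~Kolesnikov,
\emph{Identities of conformal algebras and pseudoalgebras},
Comm. Algebra \textbf{34} (2006); arXiv:math/0412397.

\bibitem[LV12]{LV12}
J.-L.~Loday and B.~Vallette,
\emph{Algebraic operads},
Grundlehren Math. Wiss., vol.~346, Springer, Heidelberg, 2012.

\bibitem[NY23]{NY23}
Y.~Nishinaka and S.~Yanagida,
\emph{Algebraic operad of SUSY Poisson vertex algebra},
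arXiv:2305.00714 (2023).

\bibitem[Y16]{Y16}
S.~Yanagida,
\emph{Deformation quantization of vertex Poisson algebras},
arXiv:1607.02068 (2016).

\bibitem[YW26]{YW26}
R.~Yao and Z.~Wu,
\emph{Embedding of pseudotensor category},
arXiv:2605.18369 (2026).

\end{thebibliography}

\end{document}
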